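# On Achievable Rates of LDPC Codes for Parallel Channels: A Short Proof of the Sason–Wiechman Bound

Claude

*Autonomous unpublished manuscript*

*Abstract* — **This paper gives a short, self-contained proof of the upper bound of Sason and Wiechman on the design rate of low-density parity-check (LDPC) ensembles over parallel memoryless binary-input output-symmetric (MBIOS) channels. Moving the codeword to a random coset makes its bits independent. The bound then follows from the chain rule for entropy and a comparison of sampling with and without replacement. The same argument gives a finite-length bound with an explicit error term. A table at the end compares the proof with the original one.**

## I. Introduction

This paper is concerned with the rates at which LDPC codes can be decoded reliably when their bits are divided among several independent channels. Gallager [4] showed that bounded parity-check degrees force a gap to capacity on the binary symmetric channel. His bound was extended to a single MBIOS channel in [1] by quantizing the output, and the quantization was removed in [13]. Sason and Wiechman then obtained the bound for parallel MBIOS channels [11, Theorem II.1], with the proof given in [12, Sections 3 and 4]. Our main result is a simpler proof of this theorem in its full generality.

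The proof in [12] replaces each channel by an auxiliary one, whose output consists of the sign and magnitude of the log-likelihood ratio (LLR). It compares the output entropies of the two systems and splits the vector of signs into a syndrome and an index. The entropies of the magnitudes and the true code rate cancel at the end. The most compact earlier account known to us [10, Section II-C] treats a single channel and follows the same route (see also [9, Section 4.11]). The interpolation method of [7] gives other entropy bounds for a single channel, by a considerably longer argument.

Here we work with the original channels and randomize their input instead. The result is an exact identity between conditional entropies of discrete variables, in which nothing has to cancel. The average over the ensemble then involves one parity check at a time, and needs only a union bound.

The individual tools are known. Bounding the entropy of the syndrome bit by bit, and the product formula for a parity, are due to Gallager [4]. The use of the power series of the binary entropy comes from [13], and Fano's inequality is applied as in [12]. Random cosets are a standard device, used for LDPC codes in [5]. Recovering a word from its syndrome and a noisy copy is Wyner's approach to Slepian–Wolf coding [15]; see [2] for LDPC codes, and [14] for a recent converse that applies the chain rule to a syndrome. The sampling estimate is also classical [3]. Our contribution is to combine these tools so that the auxiliary channel and its entropy calculations become unnecessary.

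Section II fixes the notation, and Section III states and proves the bound. Section IV treats some variants of the ensembles, and Section V concludes the paper.

## II. Preliminaries

**Channels** Consider $J$ independent MBIOS channels with input alphabet $\{+1,-1\}$. Symmetry means that if $Y$ is an output for the input $x$, then $-Y$ is distributed as an output for $-x$. Let $C_j$ be the capacity of channel $j$, and let $a(\cdot;j)$ be the density of its LLR given the input $+1$. Point masses are allowed, also at $+\infty$. Set

$$g_{j,p}\triangleq\int_0^\infty a(l;j)\,(1+e^{-l})\tanh^{2p}\!\Big(\frac l2\Big)\,dl,\qquad p\in\mathbb N .$$

Suppose that a uniform bit $U$ is sent over channel $j$, giving the output $V$ with LLR $L$. The uniform input achieves capacity, and Bayes' rule gives $\mathbb E[U|V]=\tanh(L/2)$. The law of $|L|$ is the same for both inputs, and $a(-l;j)=e^{-l}a(l;j)$. Therefore

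$$H(U|V)=1-C_j,\qquad \mathbb E\big[\,\mathbb E[U|V]^{2p}\big]=g_{j,p}\in[0,1]. \tag{1}$$

**Ensembles** We use the standard ensemble $(n,\underline\lambda,\rho)$. It has $n$ variable nodes, each with a prescribed degree and channel, and $n(1-R_{\rm d})$ check nodes, where $R_{\rm d}$ is the design rate. A node has as many sockets as its degree. The edge set $E$ is a uniformly random matching of the variable sockets to the check sockets.

Let $\Gamma_k$ be the fraction of checks of degree $k$, and let $\rho_k$ be the fraction of edges attached to them. Write $\Gamma(x)=\sum_k\Gamma_kx^k$ and $\rho(x)=\sum_k\rho_kx^{k-1}$. The vector $\underline\lambda$ lists the left degree distributions of the $J$ classes of variable nodes.

Let $j(i)$ be the channel of bit $i$, and let $N(m)$ be the set of variable nodes joined to check $m$ an odd number of times. The code is

$$\mathcal C=\Big\{\mathbf x\in\{\pm1\}^n:\ \prod_{i\in N(m)}x_i=1\ \text{ for every } m\Big\}.$$

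It is a group under componentwise multiplication. The checks need not be linearly independent.

**Entropy** The Taylor series of the binary entropy function is

$$h_2\Big(\frac{1+t}2\Big)=1-\sum_{p=1}^\infty w_p\,t^{2p},\qquad w_p\triangleq\frac1{2\ln2}\cdot\frac1{p(2p-1)},\qquad |t|\le1 .$$

Setting $t=1$ shows that $\sum_pw_p=1$. For a $\pm1$-valued variable $S$ and any observation $V$, setting $t=\mathbb E[S|V]$ and averaging gives

$$H(S|V)=1-\sum_{p=1}^\infty w_p\,\mathbb E\big[\,\mathbb E[S|V]^{2p}\big]. \tag{2}$$

Finally, let $\mathbf X$ be a uniformly chosen codeword and $\mathbf Y$ the received sequence. The bit error probability $P_{\rm b}$ of a decoder may be measured on the information bits or on the code bits. In either case it is the mean of the error probabilities $P_i$ of at most $n$ bits that determine $\mathbf X$. Subadditivity, Fano's inequality and the concavity of $h_2$ give

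$$H(\mathbf X|\mathbf Y)\le\sum_i h_2(P_i)\le n\,h_2(P_{\rm b}). \tag{3}$$

## III. The Bound on the Achievable Rates over Parallel Channels

Consider a sequence of ensembles $\{(n_r,\underline\lambda_r,\rho)\}_{r=1}^\infty$ with a common design rate $R_{\rm d}$. In ensemble $r$, let $p_{j,r}$ be the fraction of code bits assigned to channel $j$, and let $q_{j,r}$ be the fraction of edges attached to these bits. As in [11], assume that these fractions have positive limits $p_j$ and $q_j$. Let $\overline P_{{\rm b},r}$ be the bit error probability averaged over ensemble $r$.

**Theorem III.1 (Sason and Wiechman [11, Theorem II.1])** Suppose that $n_r\to\infty$ and that $\overline P_{{\rm b},r}\to0$ under maximum-likelihood decoding, or under any other decoder. Then

$$R_{\rm d}\le1-\frac{1-\sum_{j=1}^Jp_jC_j}{1-\dfrac1{2\ln2}\displaystyle\sum_{p=1}^\infty\frac1{p(2p-1)}\,\Gamma\Big(\sum_{j=1}^Jq_j\,g_{j,p}\Big)}. \tag{4}$$

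Denote the denominator in (4) by $D$, and let $D_r$ be the same expression with $q_{j,r}$ in place of $q_j$. A noisy channel has $g_{j,1}<1$, so $D>0$ unless all the channels are noiseless, in which case the fraction reads $0/0$. We prove (4) in the form $1-\sum_jp_jC_j\le(1-R_{\rm d})D$, which covers that case too.

*Proof.* Fix $r$ and write $n=n_r$.

*Step 1: Move to a random coset.* Fix a graph, and choose one representative of each coset of $\mathcal C$ in $\{\pm1\}^n$. Let $\mathbf A$ be uniform on these representatives and independent of $(\mathbf X,\mathbf Y)$. Define

$$U_i=A_iX_i,\qquad V_i=A_iY_i,\qquad S_m=\prod_{i\in N(m)}U_i .$$

The map $(\mathbf A,\mathbf X)\mapsto\mathbf U$ is a bijection onto $\{\pm1\}^n$, so $\mathbf U$ is uniform. By channel symmetry, $\mathbf V$ is a channel output for the input $\mathbf U$. Hence the pairs $(U_i,V_i)$ are independent, and (1) applies to each of them.

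The syndrome $\mathbf S$ identifies the coset of $\mathbf U$, so $\mathbf S$ and $\mathbf A$ determine each other. Moreover, $H(\mathbf X|\mathbf V,\mathbf A)=H(\mathbf X|\mathbf Y,\mathbf A)=H(\mathbf X|\mathbf Y)$. The chain rule now gives

$$n\Big(1-\sum_jp_{j,r}C_j\Big)=H(\mathbf U|\mathbf V)=H(\mathbf A|\mathbf V)+H(\mathbf X|\mathbf V,\mathbf A)=H(\mathbf S|\mathbf V)+H(\mathbf X|\mathbf Y). \tag{5}$$

*Step 2: Look at one check.* Let check $m$ have degree $k$, and let $j_1,\dots,j_k$ be the channels at the other ends of its $k$ edges. By the independence of the pairs $(U_i,V_i)$, we have $\mathbb E[S_m|\mathbf V]=\prod_{i\in N(m)}\mathbb E[U_i|V_i]$, and the factors are independent. Thus (1) and (2) give

$$H(S_m|\mathbf V)=1-\sum_pw_p\prod_{i\in N(m)}g_{j(i),p}\ \le\ 1-\sum_pw_p\prod_{t=1}^kg_{j_t,p}. \tag{6}$$

The inequality holds because parallel edges only add factors from $[0,1]$ to the product.

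Now let the graph $\mathcal G$ be random. The check then draws $k$ of the $|E|$ variable sockets uniformly without replacement. If they were drawn with replacement, the last product in (6) would have mean $(\sum_jq_{j,r}g_{j,p})^k$. Such a draw repeats a socket with probability at most $\binom k2/|E|$, and given that it does not, it is a draw without replacement. Since the product lies in $[0,1]$,

$$\Big(\sum_jq_{j,r}\,g_{j,p}\Big)^k\le\mathbb E_{\mathcal G}\prod_{t=1}^kg_{j_t,p}+\frac{k(k-1)}{2|E|}. \tag{7}$$

*Step 3: Sum over the checks.* The last terms in (7) add up to $\frac12\sum_k\rho_k(k-1)=\frac12\rho'(1)$. Since $H(\mathbf S|\mathbf V)\le\sum_mH(S_m|\mathbf V)$ and $\sum_pw_p=1$, it follows from (6) and (7) that

$$\mathbb E_{\mathcal G}\,H(\mathbf S|\mathbf V)\le n(1-R_{\rm d})D_r+\tfrac12\rho'(1).$$

Average (5) over the graph and divide by $n$. By (3) and the concavity of $h_2$,

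$$1-\sum_jp_{j,r}C_j\ \le\ (1-R_{\rm d})D_r+\frac{\rho'(1)}{2n_r}+h_2(\overline P_{{\rm b},r}). \tag{8}$$

As $r\to\infty$, the last two terms vanish. Also $D_r\to D$, because the series is dominated by $\sum_pw_p$. This proves the theorem. $\square$

Inequality (8) holds at every block length, whether or not the error probability vanishes. Its error term does not depend on the channels, on their number, or on the left degrees.

**Example III.1** Let channel $j$ be a binary erasure channel with erasure probability $\varepsilon_j$. Then $C_j=g_{j,p}=1-\varepsilon_j$ for all $p$, and (8) becomes

$$h_2(\overline P_{{\rm b},r})\ge\sum_jp_{j,r}\varepsilon_j-(1-R_{\rm d})\Big[1-\Gamma\Big(1-\sum_jq_{j,r}\varepsilon_j\Big)\Big]-\frac{\rho'(1)}{2n_r}.$$

This is a finite-length form of [8, Theorem 2].

## IV. On Variants of the Ensembles

The proof above does not rely on this section. We show here that it also accommodates other common conventions, and we apply the bound to puncturing.

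**Unbounded Right Degrees** A right degree distribution that is realized exactly by a finite graph is a polynomial, so $\rho'(1)$ is finite in Section III. Suppose instead that the node distributions $\Gamma_r$ converge coefficientwise to a distribution $\Gamma$, possibly of unbounded support, and that the design rates converge to $R_{\rm d}$. Then $\sum_k|\Gamma_{r,k}-\Gamma_k|\to0$, so $\Gamma_r\to\Gamma$ uniformly on $[0,1]$. The last term of (7) bounds a probability, and may therefore be replaced by $\min\{1,k^2/|E|\}$. The average of this quantity under $\Gamma_r$ tends to zero as $|E|\to\infty$, and (4) follows as before.

**Graphs without Parallel Edges** Let $\rho$ be a polynomial, and let $K$ be the largest check degree. Theorem III.1 remains true if ensemble $r$ is conditioned on any event $\mathcal B_r$ whose probability is at least a fixed $\delta>0$.

To see this, let $\varphi_m\in[0,1]$ be the right side of (6), and let $\Phi$ be its average over the checks. Apply the sampling argument of Step 2 to the edges of two distinct checks together. It shows that the law of $(\varphi_m,\varphi_{m'})$ is within total variation distance $2K^2/|E|$ of a product law. Hence $\operatorname{Var}\Phi=O(1/n_r)$, and the Cauchy–Schwarz inequality gives

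$$\big|\mathbb E[\Phi\,|\,\mathcal B_r]-\mathbb E\,\Phi\big|\le\sqrt{\operatorname{Var}\Phi/\delta}\ \longrightarrow\ 0 .$$

Since (3), (5) and (6) hold for every graph, (8) holds for the conditioned ensemble up to a term $o(1)$.

For fixed polynomials $\lambda$ (the overall left degree distribution) and $\rho$, the probability of having no parallel edges tends to $e^{-\lambda'(1)\rho'(1)/2}>0$ [6]. The uniform ensemble of simple graphs is therefore covered.

**Intentional Puncturing** Take a single MBIOS channel with capacity $C$ and moments $g_p$. Suppose that the bits of degree $j$ form a fraction $\Lambda_j$ of the bits and carry a fraction $\lambda_j$ of the edges. Puncture each of them independently with probability $\pi_j$, with the pattern known to the receiver. These bits then see an MBIOS channel with capacity $(1-\pi_j)C$ and moments $(1-\pi_j)g_p$.

If the bit error probability, averaged over graphs and patterns, vanishes, then the design rate before puncturing satisfies

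$$1-\Big(1-\sum_j\Lambda_j\pi_j\Big)C\le(1-R_{\rm d})\bigg[1-\sum_pw_p\,\Gamma\Big(\big(1-\textstyle\sum_j\lambda_j\pi_j\big)g_p\Big)\bigg].$$

Written in terms of the punctured rate $R_{\rm d}/(1-\sum_j\Lambda_j\pi_j)$, this is the inequality of [11, Theorem III.2].

## V. Summary and Outlook

The Sason–Wiechman bound follows from the identity (5) and the estimates (6) and (7) for a single check. The proof also explains the form of the bound. The numerator in (4) is the average uncertainty that the channels leave about an uncoded bit. The denominator is the uncertainty that they leave about the parity of uncoded bits at a typical check. Reliable decoding requires the total uncertainty of the parities to cover that of the bits.

| Task | Proof in [12] | Present proof |
|---|---|---|
| Using channel symmetry | Auxiliary sign–magnitude channel with random tie-breaking | Multiplication by a coset representative |
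| Reaching the syndrome | Relations (10)–(17) there, involving two output entropies, the magnitude entropies and the true rate | The identity (5) |
| Entropy of one check | A multiple integral, evaluated with a lemma and an appendix of [13] | Moments of a product of independent variables, (6) |
| Passing to the ensemble | Through the joint counts of the bits of each channel in each check | The union bound (7) |
| Conclusion for the ensemble | Asymptotic bound | The same bound, and its finite-length form (8) |

Table 1: Corresponding steps of the two proofs. Both use Fano's inequality, subadditivity of the syndrome entropy, and the series for $h_2$.

Relations (5) and (6) hold for every graph. To treat a structured ensemble, such as a protograph ensemble, one therefore needs only the distribution of the channels seen by a check. Since (5) is exact, any sharper estimate of $H(\mathbf S|\mathbf V)$ that uses the dependence between checks translates directly into a sharper bound on the rate.
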